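# A short proof of the Daners–Thornett theorem on periodic-parabolic eigenvalues with a large degenerate potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daners and Thornett determined the limit, as $\lambda\to\infty$, of the principal periodic eigenpair of $\partial_t+\mathcal A(t)+\lambda m$ when $m\ge0$ vanishes on a non-cylindrical domain. We give a short proof for the same operators and boundary conditions, with the same modes of convergence. Harnack's inequality along a loop bounds the eigenvalues, and a touching lemma gives both monotonicity and uniqueness. The original proof tacitly uses two properties of $m$. We make them explicit and show by counterexamples that the theorem is false if either is omitted.

## 1. Introduction

Let $\mu(\lambda)$ be the principal eigenvalue of
$$
\partial_tu+\mathcal A(t)u+\lambda mu=\mu u\ \text{ in }\Omega\times\mathbb R,\qquad \mathcal B(t)u=0,\qquad u(t+T)=u(t). \tag{1}
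$$

**Known results.** Du and Peng [DP] found the limit of the eigenpair for the Neumann Laplacian when the zero set of $m$ consists of two stacked cylinders. Daners and Thornett [DT, Theorem 4.2] treated bounded measurable coefficients and zero sets satisfying a path condition. This is the theorem we reprove.

For smooth data, López-Gómez [LG] showed that one periodic path in the interior of the zero set suffices to keep $\mu(\lambda)$ bounded. Converses for special geometries appear in [LG] and [AAL]; the latter uses Harnack's inequality for that purpose. Daners and Zeaiter [ZD] apply the limit eigenvalue to logistic equations with rough data. I know of no proof, other than that of [DT], of convergence and uniqueness of the eigenfunction in this generality.

**What is new.** The complete proof is in Sections 3 and 4. It replaces the main steps of [DT] as follows.

| Task | In [DT] | Here |
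|---|---|---|
| Finite limit | Local kernel lower bounds, propagation of kernel positivity, de Pagter's theorem | Harnack's inequality along a loop |
| Convergence | Gaussian bounds, operator norm convergence, spectral perturbation theory | Weak compactness in $L^2$ |
| Monotonicity and uniqueness | Spectral theory of positive and of compact irreducible operators | One elementary lemma |

We use no lemma of [DT]. We never need the compactness, irreducibility or spectral radius of the limit operator. The facts we quote concern a single equation with bounded coefficients.

The monotone limit evolution is an idea of [DT]. The touching lemma adapts the sliding method and the maximum principle on sets of small measure from [BN].

**A correction.** Read literally, [DT, Theorem 4.2] is false (Example 1 below). Its proof uses two properties, (H1) and (H2) below, that do not follow from its hypotheses. We assume each one only for the conclusions that [DT] derives from it. Section 5 gives geometric criteria for these properties, a necessary and sufficient replacement, and the counterexamples. It is not needed for the proof.

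## 2. Setting and statement

The setting is that of [DT]. The domain $\Omega\subset\mathbb R^N$ is bounded, and
$$\mathcal A(t)u=-\operatorname{div}(A\nabla u+au)+b\cdot\nabla u+c_0u$$
is uniformly elliptic. Its coefficients and the weight $m\ge0$ are bounded, measurable and $T$-periodic. The boundary condition is of Dirichlet, Neumann, Robin or mixed type. Except in the Dirichlet case, $\Omega$ is Lipschitz.

Let $\mathfrak a(t,\cdot,\cdot)$ be the associated form, with domain $H_0^1(\Omega)\subset V\subset H^1(\Omega)$. It is bounded and satisfies Gårding's inequality $\mathfrak a(t,v,v)\ge\alpha\|v\|_V^2-\omega\|v\|_2^2$ with $\alpha>0$. Put $W(s,\tau)=L^2(s,\tau;V)\cap H^1(s,\tau;V')$.

### Standard facts for fixed $\lambda\in[0,\infty)$

**(F1) Well-posedness and comparison** ([DL, Ch. XVIII]; see also [ZD, §§2–3]). For $f\in L^2(\Omega)$ there is a unique $v=U_\lambda(\cdot,s)f$, lying in $W(s,\tau)$ for all $\tau>s$, such that $v(s)=f$ and
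$$
\bigl[\langle v,\zeta\rangle\bigr]_s^\tau+\int_s^\tau\bigl(-\langle\dot\zeta,v\rangle+\mathfrak a(t,v,\zeta)+\lambda\langle mv,\zeta\rangle\bigr)\,dt=0\qquad(\zeta\in W(s,\tau)). \tag{2}
$$
The evolution family $U_\lambda(t,s)$ is $T$-periodic and strongly continuous in each variable. The weak maximum principle gives $0\le U_\kappa\le U_\lambda$ for $\lambda\le\kappa$.

**(F2) Smoothing** [Da, Corollary 7.2]. We have $\|U_0(t,s)f\|_\infty\le Ce^{C(t-s)}(t-s)^{-N/4}\|f\|_2$.

**(F3) Interior estimates** [AS]. Weak solutions of $\partial_tv+\mathcal Av+\lambda mv=0$ in an open set $O$ are continuous. The following hold with constants independent of $v$.

- For compact $K\subset O$ there is $\gamma\in(0,1)$ such that $\|v\|_{C^\gamma(K)}\le C\sup_O|v|$.
- (Harnack.) Let $O$ be a *cylinder*, that is, a ball times an open interval. If $v\ge0$, and $p,q\in O$ with $p$ strictly earlier than $q$, then $v(p)\le C_{p,q}\,v(q)$.

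In particular, $U_\lambda(t,s)f>0$ everywhere in $\Omega$ if $0\le f\ne0$ and $t>s$.

As in the statement in [DT], the existence of $\mu(\lambda)$ and of a positive eigenfunction $u_\lambda$ for each finite $\lambda$ is presupposed; see [ZD, Theorem 4.3]. We normalise $\|u_\lambda(0)\|_2=1$.

### The limit problem

Let $D=(\Omega\times\mathbb R)\setminus\operatorname{supp}m$, an open periodic set, and let $\Omega_t=\{x:(x,t)\in D\}$. The limit problem is
$$
\partial_tu+\mathcal A(t)u=\mu u\ \text{ in }D,\qquad \mathcal B(t)u=0\ \text{ on }\partial D\cap(\partial\Omega\times\mathbb R),\qquad u(0)=u(T). \tag{3}
$$
A periodic $u\in L^2(0,T;V)$ is a *weak solution* of (3) if $v=e^{-\mu t}u$ satisfies (2) on $(0,T)$ for all $\zeta$ with $m\zeta=0$. For such $\zeta$ the term containing $\lambda$ is absent.

Problem (3) imposes nothing on the rest of $\partial D$, so by itself it cannot determine $\mu$. As in [DT, Definition 3.5 and the proof of Theorem 4.2], uniqueness refers to solutions generated by the limit evolution
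$$(U_\infty(t,s)f)(x)=\lim_{\lambda\to\infty}(U_\lambda(t,s)f)(x)\qquad(s<t).$$
This limit exists at every $x\in\Omega$, by monotonicity applied to $f^\pm$.

For $\lambda\in[0,\infty]$, a *principal pair of level $\lambda$* consists of $\mu\in\mathbb R$ and a $T$-periodic function $u\ge0$, $u\not\equiv0$, with $u(t)\in L^2(\Omega)$ and
$$
u(t)=e^{\mu(t-s)}U_\lambda(t,s)u(s)\quad\text{pointwise, for all }s<t. \tag{4}
$$
Thus $(\mu(\lambda),u_\lambda)$ is a principal pair of level $\lambda$. The pairs of level $\infty$ correspond to the nonnegative eigenvectors, with positive eigenvalue, of
$$P:=U_\infty(T,0).$$

### Hypotheses and theorem

A *forward path* is a continuous curve $\tau\mapsto(\varphi(\tau),\tau)$ in $D$. The hypothesis of [DT] is

> **(H0)** Every $\Omega_t$ is nonempty. For $y\in\Omega_0$, $0<t\le T$ and $x\in\Omega_t$, a forward path joins $(y,0)$ to $(x,t)$.

That paper also assumes that $\operatorname{supp}m$ is the closure of its interior, which we do not need.

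Let $E$ denote multiplication by $1_{\Omega_0}$. The two tacit assumptions are:

> **(H1)** $P^2=PEP$. In words, the limit evolution crosses time $0$ only through $\Omega_0$.
>
> **(H2)** $m>0$ almost everywhere outside $D$.

The proof of [DT, Theorem 4.2] treats $P$ as an operator on $L^2(\Omega_0)$. Either form of this identification, $P=EP$ or $P=PE$, implies (H1). The proof of [DT, Corollary 2.3] passes from $mu=0$ to $u=0$ on $\operatorname{supp}m$, and this inference is (H2).

**Theorem.** *Assume (H0).*

**(a)** *The function $\mu(\lambda)$ is increasing, strictly unless $m=0$, and $\mu_\infty=\lim_{\lambda\to\infty}\mu(\lambda)$ is finite.*

**(b)** *The $u_\lambda$ are uniformly bounded. Every sequence $\lambda_n\to\infty$ has a subsequence along which $u_\lambda$ converges to a function $u_\infty$*

- *at every point of $\Omega\times\mathbb R$;*
- *in $L^q(\Omega)$ at every time $t\in\mathbb R$, for $1\le q<\infty$;*
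- *in $C^\beta(K)$ for each compact $K\subset D$, with some $\beta=\beta(K)\in(0,1)$.*

*The pair $(\mu_\infty,u_\infty)$ is a principal pair of level $\infty$ and a weak solution of (3).*

**(c)** *Under (H1), this is the only principal pair of level $\infty$, up to scalar multiples of $u_\infty$. Moreover $u_\infty>0$ on $D$, and the whole family $u_\lambda$ converges as in (b).*

**(d)** *Assume (H2), and let every $\Omega_t$ be stable, that is,*
$$H_0^1(\Omega_t)=\{w\in H_0^1(\Omega):w=0\text{ a.e. outside }\Omega_t\}.$$
*Then, for almost every $t$, $u_\infty(t)$ satisfies the Dirichlet condition on $\partial\Omega_t\cap\Omega$: we have $\chi u_\infty(t)\in H_0^1(\Omega_t)$ for all $\chi\in C_c^\infty(\Omega)$.*

## 3. Three lemmas

**Lemma 1.** *Let $s<t$, $\lambda_n\to\infty$, and $f_n\rightharpoonup f$ weakly in $L^2(\Omega)$. Then $U_{\lambda_n}(t,s)f_n\to U_\infty(t,s)f$ pointwise and boundedly.*

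*Proof.* By (F1) and (F2), $|U_\lambda(t,s)g|\le U_0(t,s)|g|\le C\|g\|_2$. So, for fixed $x$, there is $k_\lambda\in L^2(\Omega)$ with $(U_\lambda(t,s)g)(x)=\langle k_\lambda,g\rangle$ for all $g$. By (F1) the $k_\lambda$ are nonnegative and decrease in $\lambda$. They therefore converge in norm to some $k_\infty$, and $\langle k_{\lambda_n},f_n\rangle\to\langle k_\infty,f\rangle$. ∎

In particular $U_\infty(t,\tau)U_\infty(\tau,s)=U_\infty(t,s)$ for $s<\tau<t$. Also, $U_\infty$ is periodic and $0\le U_\infty\le U_0$.

**Lemma 2.** *Suppose a forward path joins $(y,s)$ to $(x,t)$, where $s<t$. There is a constant $C$ such that every principal pair $(\mu,u)$, of any level $\lambda\in[0,\infty]$, satisfies*
$$e^{\mu(t-s)}u(y,s)\le C\,u(x,t).$$

*Proof.* Cut the path into finitely many pieces, each lying in a cylinder contained in $D\cap(\Omega\times(s-1,\infty))$. For finite $\lambda$ and $f\ge0$, the function $v=U_\lambda(\cdot,s-1)f$ solves $\partial_tv+\mathcal Av=0$ in these cylinders. This equation does not contain $\lambda$. Harnack's inequality on each piece thus gives $v(y,s)\le Cv(x,t)$, with $C$ independent of $\lambda$ and $f$. The inequality passes to $\lambda=\infty$. Now take $f=u(s-1)$ and use (4). ∎

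**Lemma 3 (touching).** *Let $X$ have finite positive measure, and let $S:L^2(X)\to L^\infty(X)$ be a bounded positive linear operator. Let $f,g\in L^2(X)$ be positive almost everywhere, with*
$$Sf\ge f,\qquad Sg\le\theta g,\qquad 0<\theta\le1.$$
*Then $\theta=1$, and there is $c>0$ such that $f\le cg$, with equality on a set of positive measure.*

*Proof.* Let $c=\operatorname{ess\,sup}f/g\in(0,\infty]$. For $0<\sigma<c$ put $h=(f-\sigma g)^+\ne0$. Since $Sh\ge0$ and $Sh\ge S(f-\sigma g)\ge f-\sigma g$, we have $h\le Sh$. Hence $h$ is bounded, and
$$\|h\|_\infty\le\|S\|\,\|h\|_2\le\|S\|\,\bigl|\{f/g>\sigma\}\bigr|^{1/2}\,\|h\|_\infty .$$
So $|\{f/g>\sigma\}|\ge\|S\|^{-2}$. Letting $\sigma\uparrow c$, we find that $f/g=c$ on a set of positive measure. In particular $c<\infty$. Almost everywhere on that set, $f\le Sf\le cSg\le\theta cg=\theta f$. Thus $\theta=1$. ∎

## 4. Proof of the theorem

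**Step 1: the eigenvalues.** Fix $y\in\Omega_0=\Omega_T$. By (H0), Lemma 2 applies to $(y,0)$ and $(y,T)$. Since $u_\lambda(y,T)=u_\lambda(y,0)>0$, it gives
$$e^{\mu(\lambda)T}\le C\qquad\text{for all }\lambda .$$

Suppose $\lambda<\kappa$ and $\mu(\kappa)\le\mu(\lambda)$. Apply Lemma 3 on $X=\Omega$ with
$$S=e^{\mu(\kappa)T}U_\lambda(T,0),\qquad f=u_\kappa(0),\qquad g=u_\lambda(0),\qquad\theta=e^{(\mu(\kappa)-\mu(\lambda))T}.$$
It gives $\mu(\kappa)=\mu(\lambda)$. So $\mu$ is nondecreasing and has a finite limit.

For strictness, note that the lemma also gives $c$ such that $z=cu_\lambda-u_\kappa$ is nonnegative at time $0$ and has a zero there. By (F1), $z(t)\ge e^{\mu(\lambda)(t-s)}U_\lambda(t,s)z(s)$ for $s<t$. Taking $s=0$ and using periodicity gives $z\ge0$. Taking $t=0$ and using (F3) gives $z\equiv0$. Subtracting the equations for $cu_\lambda$ and $u_\kappa$ now yields $m=0$. This proves (a).

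**Step 2: convergence.** We have
$$u_\lambda(t)=e^{\mu(\lambda)t}U_\lambda(t,0)u_\lambda(0),\qquad \mu(0)\le\mu(\lambda)\le\mu_\infty .$$
By (F1) and (F2), the $u_\lambda$ are uniformly bounded for $T\le t\le2T$, and hence for all $t$.

Given $\lambda_n\to\infty$, pass to a subsequence along which $u_{\lambda_n}(0)$ converges weakly in $L^2(\Omega)$. By Lemma 1, $u_{\lambda_n}$ converges pointwise for $t>0$, and by periodicity for all $t$. Call the limit $u_\infty$.

Bounded convergence gives convergence in $L^q(\Omega)$ at every time. In particular $\|u_\infty(0)\|_2=1$. By Lemma 1 again, (4) passes to the limit. So $(\mu_\infty,u_\infty)$ is a principal pair of level $\infty$.

The functions $e^{-\mu(\lambda)t}u_\lambda$ all solve the same equation in $D$. By (F3), the $u_\lambda$ are therefore bounded in $C^\gamma(K)$. This space embeds compactly in $C^\beta(K)$ for $0<\beta<\gamma$, so the subsequence converges in $C^\beta(K)$.

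**Step 3: the equation and the boundary conditions.** Let $v_\lambda=U_\lambda(\cdot,s)f$ with $f\in L^2(\Omega)$. Since $|v_\lambda|\le U_0(\cdot,s)|f|$, we have $v_\lambda\to v_\infty$ in $L^2(\Omega\times(s,\tau))$. Taking $\zeta=v_\lambda$ in (2) gives
$$\alpha\int_s^\tau\|v_\lambda\|_V^2\,dt+\lambda\iint mv_\lambda^2\le\tfrac12\|f\|_2^2+\omega\iint v_\lambda^2\le C .$$
Hence $v_\lambda\rightharpoonup v_\infty$ in $L^2(s,\tau;V)$, and
$$m\,U_\infty(\cdot,s)f=0\quad\text{almost everywhere.} \tag{5}$$
Also $v_\lambda(\tau)\to v_\infty(\tau)$ in $L^2(\Omega)$, so (2) passes to the limit whenever $m\zeta=0$. With $s=0$ and $f=u_\infty(0)$, this shows that $u_\infty$ is a weak solution of (3). Part (b) is proved.

Under (H2), equation (5) shows that, for almost every $t$, $u_\infty(t)\in V$ vanishes almost everywhere outside $\Omega_t$. So does $\chi u_\infty(t)\in H_0^1(\Omega)$. Stability gives (d).

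**Step 4: uniqueness.** Let $(\mu,u)$ be any principal pair of level $\infty$. As $u(0)=e^{\mu T}Pu(0)$ lies in the range of $P$, (H1) gives
$$u(0)=e^{\mu T}PEu(0). \tag{6}$$
Hence $Eu(0)\ne0$. By (H0), Lemma 2 and periodicity, $u>0$ on $D$.

Let $(\nu,w)$ be a second such pair, labelled so that $\nu\le\mu$. By (6), Lemma 3 applies on $X=\Omega_0$ with
$$S=e^{\nu T}EP,\qquad f=Ew(0),\qquad g=Eu(0),\qquad\theta=e^{(\nu-\mu)T}.$$
So $\nu=\mu$. Moreover, for some $c>0$, the function $z=cu-w$ is nonnegative almost everywhere on $\Omega_0\times\{0\}$ and has a zero there. By (6) and (4), $z\ge0$ everywhere.

If $z\not\equiv0$, then $(\mu,z)$ is a principal pair of level $\infty$, and so $z>0$ on $D$. This contradicts the zero just found. Thus $w=cu$.

All subsequential limits in Step 2 have norm $1$ at time $0$, so they coincide. Hence the whole family converges. This proves (c). ∎

## 5. The hypotheses (H1) and (H2)

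### 5.1 A geometric criterion for (H1)

**Proposition.** *Suppose almost every $x\in\Omega\setminus\Omega_0$ lies in a ball $B\subset\Omega$ such that, for some $\varepsilon>0$, $m>0$ almost everywhere on $B\times(-\varepsilon,0)$ or on $B\times(0,\varepsilon)$. Then (H1) holds.*

This covers the weights of [DP]. It also covers every continuous $m$ with $m(\cdot,0)>0$ almost everywhere outside $\Omega_0$.

*Proof.* Let $f\ge0$. In the first case, (5) and (F2) give $U_\infty(t,-T)f\le C1_{\Omega\setminus B}$ for almost all $t<0$ near $0$. Hence
$$Pf\le C\,U_0(0,t)1_{\Omega\setminus B}\to C1_{\Omega\setminus B}\quad\text{in }L^2\text{ as }t\uparrow0,$$
and so $1_BP=0$.

In the second case, (5) gives
$$U_\infty(t,0)(1_Bf)\le1_{\Omega\setminus B}\,U_0(t,0)(1_Bf)$$
for almost all small $t>0$. The right side tends to $0$ in $L^2$ as $t\downarrow0$. Applying $U_\infty(T,t)$ gives $P1_B=0$.

In both cases $P1_BP=0$. Countably many such balls cover almost all of $\Omega\setminus\Omega_0$, so $P(I-E)P=0$ by positivity. ∎

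### 5.2 A necessary and sufficient condition

According to [DT], there is just one limit eigenfunction, and it is positive on $D$ and zero almost everywhere outside $D$. This plainly requires:

> **(H\*)** Every eigenfunction in a principal pair of level $\infty$ vanishes almost everywhere outside $D$, and does not vanish identically on $\Omega_0\times\{0\}$.

Conversely, (H\*) can replace both (H1) and (H2) in the theorem. The proof of (d) uses only the vanishing outside $D$. For (c), Lemma 2 makes all these eigenfunctions positive on $D$. Given two of them, choose a time $s$ at which both vanish almost everywhere outside $\Omega_s$. Then (6) holds with $s$ as the origin of time, and the rest of Step 4 applies on $\Omega_s$.

So the proof establishes the description in [DT] in every case in which it is true.

By (5) and Lemma 2, (H\*) holds if (H2) holds and $D$ has no dead ends, meaning that every point of $D$ with $0<t<T$ is joined to $\Omega_T\times\{T\}$ by a forward path. This requires no regularity of $D$.

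### 5.3 Counterexamples

Each example below satisfies all the printed hypotheses of [DT, Theorem 4.2], including regularity of the support and stability of the slices.

Let $B_\rho\subset\mathbb R^3$ be the ball of radius $\rho$ about $0$. Take $\Omega=B_2$, $T=2$, and $\mathcal A=-\Delta$ with Dirichlet conditions.

We use the monotone convergence theorem for forms [Si]. If $m=1_Y$ during a time interval, then $U_\infty(t,s)=e^{-(t-s)H_Y}$ there. Here $H_Y$ is $-\Delta$ with form domain $\{w\in H_0^1(\Omega):w=0\text{ a.e. on }Y\}$, and the semigroup is zero on the orthogonal complement of that domain. If $Y$ is a closed spherical shell, this is the Dirichlet heat semigroup of $\Omega\setminus Y$.

Let $(q_j)$ be dense in $\Omega$ and put
$$h(x)=\sum_j2^{-j}|x-q_j|^{-1/4}\in H^1(\Omega).$$
Fix $0\le\chi\in C_c^\infty(B_2\setminus\overline{B_1})$, $\chi\ne0$. Choose $k$ so large that $\phi=\chi\,(k-h)^+\in H_0^1(\Omega)$ is nonzero. The set $G=\{h>k\}\cup B_1$ is open and dense in $\Omega$, and $\phi=0$ on $G$.

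The comparison in Step 1 applies to any two ordered potentials. Together with the Rayleigh principle for $-\Delta+\lambda1_G$, it gives
$$m\le1_G\quad\Longrightarrow\quad\mu_\infty\le\Lambda:=\|\nabla\phi\|_2^2/\|\phi\|_2^2 .$$
Fix $r<1/4$ with $(\pi/(3r))^2>\Lambda$, and put $Y_{ij}=\{ir\le|x|\le jr\}$. Recall that the first Dirichlet eigenvalue of $B_\rho$ is $(\pi/\rho)^2$.

In each example, $(\mu_\infty,u)$ is any principal pair of level $\infty$ with eigenvalue $\mu_\infty$, and $v=e^{-\mu_\infty t}u$.

**Example 1: the printed statement fails.** Let $m=1_{G\setminus B_r}$. Since $G$ is dense, $D=B_r\times\mathbb R$. Since $m\ge1_{Y_{14}}$, the norm $\|v(t)\|_{L^2(B_r)}$ decays at exponential rate at least $(\pi/r)^2>\mu_\infty$. Periodicity of $u$ forces $u=0$ on $D$. So the limit is not an eigenfunction on $D$ at all.

**Example 2: (c) can fail under (H2) alone.** By Vitali's covering theorem, choose disjoint closed balls $K_j\subset G\setminus\overline{B_{4r}}$, $j\ge1$, whose union is dense in $\Omega\setminus B_{4r}$. For $0<t<2$, let $m(\cdot,t)$ be the indicator function of
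$$Y(t)\cup\bigcup\{K_j:t\ge2-1/j\}.$$
Here $Y(t)=Y_{14}$ for $t\ge1$. On the three thirds of each interval $[2^{-n},2^{1-n})$, $n\ge1$, the set $Y(t)$ is successively $Y_{34}$, $Y_{12}$ and $Y_{14}$. This cycle acts as a canal lock that lets paths leave $B_r$ but not enter it.

Then (H2) holds and $\Omega_0=B_r$. Condition (H0) holds as well. Indeed, the lock operates at arbitrarily small positive times, and outside $B_{4r}$ the obstacles appear only from time $1$ on and then only grow.

At the start of each cycle, $v$ vanishes on $Y_{14}$. The first third isolates $B_{3r}$, and the other two isolate $B_r$. So over each cycle, and over $[1,2]$, the norm $\|v\|_{L^2(B_r)}$ decays at rate at least $(\pi/(3r))^2>\mu_\infty$. Also $v(2^{-n})\le U_0(2^{-n},0)v(0)\to v(0)$ in $L^2$. Periodicity therefore gives $u(0)=0$ on $B_r$, and Lemma 2 gives $u=0$ on $B_r\times\mathbb R$. Thus $u$ is not positive on $D$.

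Uniqueness can fail too. Replace $-\Delta$ by $-\Delta-M1_{B_r}$ with $M>(\pi/r)^2$. Since $u$ vanishes on $B_r\times\mathbb R$, letting $\lambda\to\infty$ in the variation-of-constants formula shows that the old pair is still a principal pair of level $\infty$. Its eigenvalue is positive. By the Rayleigh principle, the new limit eigenvalue is at most $(\pi/r)^2-M<0$. So there are two principal eigenvalues.

**Example 3: (d) can fail under (H1) alone.** Choose $B=B_\rho$, $1<\rho<2$, such that $\phi$ has nonzero trace on $\partial B$. Let $m=1_{G\setminus B}$ for $0<t<1$, and $m=1_{\Omega\setminus B}$ for $1<t<2$. Then $D=B\times\mathbb R$. The Proposition gives (H1), so $u>0$ on $D$.

Suppose $u(t)|_B\in H_0^1(B)$ for almost all $t$. Expanding in Dirichlet eigenfunctions of $B$ and using periodicity, we find that $u(t)|_B$ is a fixed first eigenfunction $\psi>0$, with eigenvalue $\mu_\infty$. Extend $\psi$ by zero. Since $u(0)=u(2)$ vanishes outside $B$, we have $u(0)=\psi$. With $H=H_{G\setminus B}$, it follows that
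$$\langle e^{-tH}\psi,\psi\rangle=e^{-\mu_\infty t}\|\psi\|_2^2\qquad(0<t<1).$$
Hence $\|e^{-tH}\psi-e^{-\mu_\infty t}\psi\|_2=0$ for $0<t<1/2$, and $H\psi=\mu_\infty\psi$. Testing with $\phi$ gives the contradiction
$$0=\int_B(\nabla\psi\cdot\nabla\phi-\mu_\infty\psi\phi)\,dx=\int_{\partial B}\phi\,\partial_\nu\psi\,d\sigma<0 .$$

## References

[AAL] D. Aleja, I. Antón, J. López-Gómez, *The weighted periodic-parabolic degenerate logistic equation*, arXiv:2110.14492.

[AS] D. G. Aronson, J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967), 81–122.

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.

[Da] D. Daners, *Heat kernel estimates for operators with boundary conditions*, Math. Nachr. 217 (2000), 13–41.

[DL] R. Dautray, J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 5, Springer, 1992.

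[DP] Y. Du, R. Peng, *The periodic logistic equation with spatial and temporal degeneracies*, Trans. Amer. Math. Soc. 364 (2012), 6039–6070.

[DT] D. Daners, C. Thornett, *Periodic-parabolic eigenvalue problems with a large parameter and degeneration*, J. Differential Equations 261 (2016), 273–295. Statements and numbering here refer to arXiv:1512.00485.

[LG] J. López-Gómez, *Protection zones in periodic-parabolic problems*, Adv. Nonlinear Stud. 20 (2020), 253–276.

[Si] B. Simon, *A canonical decomposition for quadratic forms with applications to monotone convergence theorems*, J. Funct. Anal. 28 (1978), 377–385.

[ZD] D. Daners, Z. Zeaiter, *Logistic growth in seasonally changing environments*, arXiv:2406.03419.
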